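\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\bF}{{\bf F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\matF}{\mathcal{F}}
\newcommand{\RM}{\mathcal{RM}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\mbccl}{{\bf mbCcl}}
\newcommand{\cila}{{\bf Cila}}
\newcommand{\cons}{{\circ}}
\newcommand{\lab}[2]{#1\,{:}\,#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\providecommand{\keywords}[1]{\noindent\textbf{\textit{Keywords:}} #1}

\title{\textbf{A direct completeness proof for the restricted\\
Nmatrix semantics of da Costa's $C_n$ logics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coniglio and Toledo proved that each of da Costa's calculi $C_n$ is
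characterized by a restricted non-deterministic matrix (RNmatrix) with $n+2$
truth-values, and that this yields decision procedures by truth-tables and by
tableaux. Their proof starts from the completeness theorem of Lopari\'c and
Alves for bivaluations and translates between the two semantics. We give a
short proof directly from the axioms, for all $n\geq 1$ at once and for
arbitrary sets of premises. Given a maximal theory, the value of a formula is
defined as the number of applications of
$\alpha\mapsto\neg(\alpha\land\neg\alpha)$ needed to leave the theory. The
restrictions on valuations amount to saying that one application lowers this
number by one, so they hold by construction. No earlier completeness theorem
is used.
\end{abstract}

\keywords{da Costa's C-systems; paraconsistent logics; restricted
non-deterministic matrices; completeness; decidability; tableaux.}

\section{Introduction}

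The calculi $C_n$, for $n\geq 1$, were put forward by N.~C.~A.~da Costa in 1963
(see~\cite{dC74}) as a basis for theories which are inconsistent but not
trivial. In $C_n$ the pair $\alpha,\neg\alpha$ need not entail every formula.
It does so in the presence of a formula $\alpha^{(n)}$, which declares $\alpha$
well-behaved and is built by iterating the operation
$\alpha\mapsto\alpha^1=\neg(\alpha\land\neg\alpha)$. This device was later the
starting point for the logics of formal inconsistency (\cite{CM02,CC16}).

The decidability of these calculi was established by Fidel~\cite{Fid77} through
algebraic-relational structures. Another approach, by bivaluations, is due to da
Costa and Alves~\cite{dCA77} and to Lopari\'c and Alves~\cite{LA80}. Avron showed
in~\cite{Avr07} that no finite non-deterministic matrix (Nmatrix) characterizes
$C_1$. Coniglio and Toledo~\cite{CT20} got around this obstacle by admitting only
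some of the valuations of an Nmatrix. Their main theorem states that $C_n$ is
sound and complete with respect to an $(n+2)$-valued restricted Nmatrix
$\RM_{C_n}$, whose row-branching truth-tables decide the logic. The semantics has
since been extended to arbitrary Boolean algebras (\cite{CT22}, see
also~\cite{Tol22}) and implemented by means of SMT solvers (\cite{LOP26}).

The proof in~\cite{CT20} has two layers. The first is the theorem of~\cite{LA80},
quoted there, that $C_n$ is sound and complete for bivaluations obeying eight
clauses. The second consists of three lemmas (\cite[Lemmas~5.4--5.6]{CT20}) which
compute the values of the iterates of $\alpha^1$, recover the eight clauses from
$\RM_{C_n}$, and turn bivaluations into valuations by $(n+1)$-tuples. The logic
$C_1$ is treated apart, through its conservative extension \cila. The completeness
results of~\cite{CT22} also rest on~\cite{LA80}, and we know of no earlier proof
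which avoids bivaluations.

Our aim is to replace both layers by one short argument. We write the
truth-values as $0,1,\ldots,n,\infty$ and, for a maximal theory $\Delta$, we put
\[
\nu(\alpha)=\min\{k\geq 0 \ : \ \alpha^k\notin\Delta\},
\]
where $\alpha^k$ is the $k$-th iterate of the operation above. The restrictions
of $\RM_{C_n}$ reduce to the equation $\nu(\alpha^1)=\nu(\alpha)-1$ for
$1\leq\nu(\alpha)\leq n$, which is evident for this $\nu$. The only other fact
needed about the iterates is Lemma~\ref{lem-iter}, and it serves for soundness
and completeness alike. Neither the clauses for bivaluations nor the law
$\alpha\lor(\alpha\to\beta)$ have to be derived beforehand. The only outside
tools are the deduction theorem and Zorn's lemma.

Several ingredients are borrowed. The RNmatrices and the two decision procedures
are those of~\cite{CT20}, where the descent of the values along the iterates is
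already recorded (Lemma~5.4 there). Reading a valuation off a maximal theory is
the standard Lindenbaum--Asser method, used for Nmatrices in~\cite{Avr07}. The
content of Lemma~\ref{lem-iter} is known; in~\cite[Section~3]{CT22}, for instance,
it is deduced from the clauses for valuations. Numerical values which count steps
to an undesignated value are also used, with maximal theories, by Drozdowska and
Pawlowski~\cite{DP26}, for iterated negations in Ciuciura's hierarchy. Our
contribution is to take such a count as the definition of the canonical valuation
for $C_n$, and the shorter proof which results.

Section~\ref{sec-prelim} fixes the definitions. The main theorem is proved in
Section~\ref{sec-main}, first the characterization and then the correctness of
the truth-tables. Sections~\ref{sec-tab} and~\ref{sec-lfi} are supplements, on
the tableau systems of~\cite{CT20} and on two related logics studied there.
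Section~\ref{sec-final} contains some closing comments.

\section{Restricted Nmatrices and da Costa's calculi}\label{sec-prelim}

In this section we recall the notions involved in the theorem. Let $\bF$ be the
set of formulas built from denumerably many variables by means of $\neg$,
$\land$, $\lor$ and $\to$. The symbol $\#$ ranges over the binary connectives.

\begin{defi}[\cite{AL05,CT20}]
An {\em Nmatrix} consists of a set $B$ of values, a nonempty set $D\subseteq B$
of {\em designated} values, and nonempty sets $\tilde{\neg}\,x\subseteq B$ and
$x\,\tilde{\#}\,y\subseteq B$ for all $x,y\in B$. A {\em valuation} is a function
$\nu:\bF\to B$ such that $\nu(\neg\alpha)\in\tilde{\neg}\,\nu(\alpha)$ and
$\nu(\alpha\#\beta)\in\nu(\alpha)\,\tilde{\#}\,\nu(\beta)$ for all $\alpha,\beta$.
An {\em RNmatrix} $\mathcal{M}$ is an Nmatrix together with a set $\matF$ of its
valuations. We write $\Gamma\vDash_{\mathcal{M}}\varphi$ if every $\nu\in\matF$
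with $\nu[\Gamma]\subseteq D$ has $\nu(\varphi)\in D$.
\end{defi}

Put $\alpha^0=\alpha$ and $\alpha^{k+1}=\neg(\alpha^k\land\neg(\alpha^k))$, so that
$\alpha^{k+1}=(\alpha^k)^1=(\alpha^1)^k$. Let
$\alpha^{(n)}=\alpha^1\land\cdots\land\alpha^n$, associated to the left.

\begin{defi}[The calculi $C_n$, as presented in \cite{CT20}]
For $n\geq 1$, the calculus $C_n$ has Modus Ponens as its only rule, and the
following axiom schemata:
\[
\begin{array}{ll}
({\bf Ax1}) & \alpha\to(\beta\to\alpha)\\
({\bf Ax2}) & (\alpha\to(\beta\to\gamma))\to((\alpha\to\beta)\to(\alpha\to\gamma))\\
({\bf Ax3}) & \alpha\to(\beta\to(\alpha\land\beta))\\
({\bf Ax4}),\ ({\bf Ax5}) & (\alpha\land\beta)\to\alpha,\qquad(\alpha\land\beta)\to\beta\\
({\bf Ax6}),\ ({\bf Ax7}) & \alpha\to(\alpha\lor\beta),\qquad\beta\to(\alpha\lor\beta)\\
({\bf Ax8}) & (\alpha\to\gamma)\to((\beta\to\gamma)\to((\alpha\lor\beta)\to\gamma))\\
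({\bf Ax9}) & \alpha\lor\neg\alpha\\
({\bf Ax10}) & \neg\neg\alpha\to\alpha\\
({\bf bc}_n) & \alpha^{(n)}\to(\alpha\to(\neg\alpha\to\beta))\\
({\bf P}_n) & (\alpha^{(n)}\land\beta^{(n)})\to
\big((\alpha\land\beta)^{(n)}\land(\alpha\lor\beta)^{(n)}\land(\alpha\to\beta)^{(n)}\big).
\end{array}
\]
\end{defi}

\noindent
From now on $n\geq 1$ is fixed, and $\vdash$ stands for $\vdash_{C_n}$. As usual,
{\bf Ax1} and {\bf Ax2} give the deduction theorem:
$\Gamma\cup\{\alpha\}\vdash\beta$ iff $\Gamma\vdash\alpha\to\beta$.

\section{The RNmatrices for $C_n$, with $n\geq 1$}\label{sec-main}

\subsection{Truth-values as numbers}

The values of $\RM_{C_n}$ are called $F_n,t^n_0,\ldots,t^n_{n-1},T_n$
in~\cite{CT20}. We rename them $0,1,\ldots,n,\infty$, in this order. Apart from
this change of names, what follows is \cite[Definitions~5.2 and~5.3]{CT20} for
$n\geq 2$, and \cite[Definition~4.9]{CT20} for $n=1$.

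\begin{defi}\label{def-RM}
Let $B_n=\{0,1,\ldots,n,\infty\}$. The designated values form the set
$D_n=B_n\setminus\{0\}$, and the {\em inconsistent} values form the set
$I_n=\{1,\ldots,n\}$. Negation is given by
\[
\tilde{\neg}\,0=\{\infty\},\qquad \tilde{\neg}\,\infty=\{0\},\qquad
\tilde{\neg}\,i=D_n\quad\mbox{for } i\in I_n.
\]
The set $x\,\tilde{\#}\,y$ consists of all $z\in B_n$ such that:
\begin{itemize}
\item[(a)] $x,y,z$ obey the classical truth-table of $\#$, reading ``designated''
as ``true'';
\item[(b)] if $x,y\notin I_n$, then $z\notin I_n$.
\end{itemize}
The RNmatrix $\RM_{C_n}$ is this Nmatrix together with the set $\matF_{C_n}$ of
the valuations $\nu$ such that, for every $\alpha$:
\begin{itemize}
\item[(R1)] if $\nu(\alpha)=1$, then $\nu(\alpha\land\neg\alpha)=\infty$;
\item[(R2)] if $2\leq\nu(\alpha)\leq n$, then $\nu(\alpha\land\neg\alpha)\in I_n$
and $\nu(\alpha^1)=\nu(\alpha)-1$.
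\end{itemize}
\end{defi}

\begin{lemma}\label{lem-R}
A valuation $\nu$ belongs to $\matF_{C_n}$ iff, for every $\alpha$,
\begin{equation}
\nu(\alpha)\in I_n \quad\mbox{implies}\quad \nu(\alpha^1)=\nu(\alpha)-1. \tag{R}
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(\alpha)\in I_n$. Then $\neg\alpha$, and so $\alpha\land\neg\alpha$, is
designated. By the definition of $\tilde{\neg}$, we have
$\nu(\alpha\land\neg\alpha)=\infty$ if $\nu(\alpha^1)=0$, and
$\nu(\alpha\land\neg\alpha)\in I_n$ if $\nu(\alpha^1)\neq 0$. Thus the conclusion
of (R1) says that $\nu(\alpha^1)=0$, and the first conclusion of (R2) follows from
the second.
\end{proof}

\subsection{Soundness and completeness}

Given a set $\Delta\subseteq\bF$, call $\alpha$ {\em contradictory} (in $\Delta$)
if both $\alpha$ and $\neg\alpha$ belong to $\Delta$. We shall refer to the
following properties of $\Delta$, each stated for all $\alpha$ and $\beta$:
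\[
\begin{array}{cl}
(\land) & \alpha\land\beta\in\Delta \ \mbox{ iff } \ \alpha\in\Delta \mbox{ and } \beta\in\Delta;\\
(\lor) & \alpha\lor\beta\in\Delta \ \mbox{ iff } \ \alpha\in\Delta \mbox{ or } \beta\in\Delta;\\
(\to) & \alpha\to\beta\in\Delta \ \mbox{ iff } \ \alpha\notin\Delta \mbox{ or } \beta\in\Delta;\\
(\neg) & \mbox{if } \alpha\notin\Delta, \mbox{ then } \neg\alpha\in\Delta \mbox{ and } \neg\neg\alpha\notin\Delta.
\end{array}
\]

\begin{lemma}\label{lem-iter}
Let $\Delta$ satisfy $(\land)$ and $(\neg)$. If $\alpha$ is not contradictory,
then $\alpha^k\in\Delta$ for every $k\geq 1$. In particular,
$\alpha^{(n)}\in\Delta$.
\end{lemma}

\begin{proof}
By $(\land)$, $\alpha\land\neg\alpha\notin\Delta$. Applying $(\neg)$ to this
formula gives $\alpha^1\in\Delta$ and $\neg(\alpha^1)\notin\Delta$. So $\alpha^1$
is in $\Delta$ and is again not contradictory, and the argument can be repeated.
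\end{proof}

\begin{lemma}\label{lem-max}
If $\Gamma\nvdash\varphi$, there is a deductively closed set
$\Delta\supseteq\Gamma$, with $\varphi\notin\Delta$, which satisfies $(\land)$,
$(\lor)$, $(\to)$ and $(\neg)$.
\end{lemma}

\begin{proof}
Since derivations are finite, Zorn's lemma gives a maximal $\Delta\supseteq\Gamma$
with $\Delta\nvdash\varphi$. By maximality, $\Delta$ is deductively closed and
contains $\alpha\to\varphi$ whenever $\alpha\notin\Delta$. Hence, by {\bf Ax8},
$\alpha,\beta\notin\Delta$ implies $\alpha\lor\beta\notin\Delta$. The rest of
$(\lor)$, as well as $(\land)$, is given by {\bf Ax3}--{\bf Ax7}. Then $(\neg)$
follows from {\bf Ax9} and {\bf Ax10}.

By Modus Ponens and {\bf Ax1}, the only thing left to prove in $(\to)$ is that
$\alpha\notin\Delta$ implies $\alpha\to\beta\in\Delta$. If $\alpha\notin\Delta$,
then $\neg\alpha\in\Delta$ by $(\neg)$, and $\alpha^{(n)}\in\Delta$ by
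Lemma~\ref{lem-iter}. So $\Delta\cup\{\alpha\}\vdash\beta$ by $({\bf bc}_n)$, that
is, $\alpha\to\beta\in\Delta$.
\end{proof}

\begin{theorem}[Soundness and completeness of $C_n$ w.r.t.\ $\RM_{C_n}$]\label{thm-main}
For every $n\geq 1$ and every $\Gamma\cup\{\varphi\}\subseteq\bF$,
\[
\Gamma\vdash_{C_n}\varphi \quad\mbox{iff}\quad \Gamma\vDash_{\RM_{C_n}}\varphi.
\]
\end{theorem}

\begin{proof}
In both directions we deal with a function $\nu$ and a set $\Delta$ of formulas,
and we show that
\begin{equation}
\nu(\alpha)\in I_n \quad\mbox{iff}\quad \alpha \mbox{ is contradictory}
\quad\mbox{iff}\quad \alpha^{(n)}\notin\Delta. \tag{$*$}
\end{equation}

\noindent{\em Soundness.} Let $\nu\in\matF_{C_n}$ and
$\Delta=\{\alpha:\nu(\alpha)\in D_n\}$. It suffices to show that $\Delta$ contains
the axioms and is closed under Modus Ponens. Condition~(a) gives $(\land)$,
$(\lor)$ and $(\to)$. The definition of $\tilde{\neg}$ gives $(\neg)$ and the first
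equivalence in $(*)$. This takes care of {\bf Ax1}--{\bf Ax10} and of Modus Ponens.

If $\nu(\alpha)=k\in I_n$, then $k$ applications of (R) give $\nu(\alpha^k)=0$,
whence $\alpha^{(n)}\notin\Delta$. Together with Lemma~\ref{lem-iter}, this proves
$(*)$. By $(*)$, the formulas $\alpha^{(n)}$, $\alpha$ and $\neg\alpha$ are never
all in $\Delta$, so $\Delta$ contains $({\bf bc}_n)$. By $(*)$ and~(b), it contains
$({\bf P}_n)$.

\medskip
\noindent{\em Completeness.} Suppose that $\Gamma\nvdash\varphi$, take $\Delta$
from Lemma~\ref{lem-max}, and define
\begin{equation}
\nu(\alpha)=\min\{k\geq 0 \ : \ \alpha^k\notin\Delta\},
\qquad\mbox{where } \min\emptyset=\infty. \tag{$\dagger$}
\end{equation}
Thus $\nu(\alpha)=0$ iff $\alpha\notin\Delta$. If $\alpha$ is contradictory, then
$\alpha^{(n)}\notin\Delta$, since otherwise $({\bf bc}_n)$ would put $\varphi$ in
$\Delta$; hence $\nu(\alpha)\in I_n$, by $(\land)$. If $\alpha$ is not
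contradictory, then $\alpha^{(n)}\in\Delta$ and $\nu(\alpha)\in\{0,\infty\}$, by
Lemma~\ref{lem-iter}. So $\nu$ takes its values in $B_n$, and $(*)$ holds.

We check that $\nu$ is a valuation. If $\nu(\alpha)=0$ then, by $(\neg)$, the
formula $\neg\alpha$ is in $\Delta$ and is not contradictory, so
$\nu(\neg\alpha)=\infty$. If $\nu(\alpha)\neq 0$ then, by $(*)$,
$\neg\alpha\in\Delta$ exactly when $\nu(\alpha)\in I_n$. Therefore
$\nu(\neg\alpha)\in\tilde{\neg}\,\nu(\alpha)$. For the binary connectives, (a) is
given by $(\land)$, $(\lor)$ and $(\to)$, and (b) by $(*)$ and $({\bf P}_n)$.

Finally, (R) is immediate from $(\dagger)$, because $(\alpha^1)^k=\alpha^{k+1}$. So
$\nu\in\matF_{C_n}$, while $\nu[\Gamma]\subseteq D_n$ and $\nu(\varphi)=0$.
\end{proof}

\subsection{Row-branching truth-tables}

Given values $\nu(\beta)$ for the proper subformulas $\beta$ of a formula $\chi$,
let $E_\nu(\chi)$ be the corresponding entry of the Nmatrix. It is
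$\tilde{\neg}\,\nu(\alpha)$ for $\chi=\neg\alpha$, it is
$\nu(\alpha)\,\tilde{\#}\,\nu(\beta)$ for $\chi=\alpha\#\beta$, and it is $B_n$ for
a variable. The truth-tables of~\cite{CT20} allow the following values for $\chi$:
\[
A_\nu(\chi)=\left\{
\begin{array}{ll}
\{\infty\} & \mbox{if } \chi=\alpha\land\neg\alpha \mbox{ and } \nu(\alpha)=1,\\
I_n & \mbox{if } \chi=\alpha\land\neg\alpha \mbox{ and } 2\leq\nu(\alpha)\leq n,\\
\{\nu(\alpha)-1\} & \mbox{if } \chi=\alpha^1 \mbox{ and } 2\leq\nu(\alpha)\leq n,\\
E_\nu(\chi) & \mbox{otherwise.}
\end{array}\right.
\]
We call the first three cases {\em exceptional}. The set $A_\nu(\chi)$ is never
empty, and in the exceptional cases it is contained in $D_n$.

A {\em row} on a set $S$ closed under subformulas is a function $\nu:S\to B_n$
with $\nu(\chi)\in A_\nu(\chi)$ for all $\chi\in S$. If $S$ is finite, its rows are
obtained by going through $S$ in order of length and branching, at each $\chi$,
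over $A_\nu(\chi)$. The resulting finite list is the {\em row-branching
truth-table} of $S$.

\begin{lemma}\label{lem-rows}
The rows on $\bF$ are exactly the elements of $\matF_{C_n}$.
\end{lemma}

\begin{proof}
Every element of $\matF_{C_n}$ is a row, and every row $\nu$ on $\bF$ satisfies
(R1) and (R2). To see that such a row is a valuation, it suffices to show that
$E_\nu(\chi)=D_n$ in the exceptional cases. In the first two,
$\nu(\alpha)\in I_n$, so $\nu(\neg\alpha)\in A_\nu(\neg\alpha)\subseteq D_n$ and
$\nu(\alpha)\,\tilde{\land}\,\nu(\neg\alpha)=D_n$. In the third,
$\nu(\alpha\land\neg\alpha)\in I_n$, so
$\tilde{\neg}\,\nu(\alpha\land\neg\alpha)=D_n$.
\end{proof}

\begin{theorem}[Truth-tables as a decision procedure for $C_n$]\label{thm-tables}
Let $\Gamma\cup\{\varphi\}$ be finite, and let $S$ be the set of subformulas of its
members. Then $\Gamma\vdash_{C_n}\varphi$ iff every row on $S$ which designates
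all of $\Gamma$ also designates $\varphi$.
\end{theorem}

\begin{proof}
A row on $\bF$ restricts to a row on $S$. Conversely, a row on $S$ extends to a row
on $\bF$: by recursion on length, give each $\chi\notin S$ the least value in
$A_\nu(\chi)$. Now apply Lemma~\ref{lem-rows} and Theorem~\ref{thm-main}.
\end{proof}

\section{Tableau systems for $C_n$}\label{sec-tab}

The same recursion proves the correctness of the tableau systems $\bbT_n$
of~\cite[Section~6]{CT20}; the overall pattern is Smullyan's~\cite{Smu68}. A
{\em labelled formula} is an expression $\lab{x}{\chi}$ with $x\in B_n$. The rule
for $\lab{x}{\chi}$ is found in the table below. A bar separates alternatives,
and an alternative involving sets of labels stands for one branch for each choice
of labels from those sets.
\[
\begin{array}{c||c|c|c}
\chi & x=\infty & x\in I_n & x=0\\ \hline
\neg\alpha & \lab{I_n}{\alpha}\ \mid\ \lab{0}{\alpha} & \lab{I_n}{\alpha} & \lab{\infty}{\alpha}\\
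\alpha\land\beta & \lab{D_n}{\alpha},\ \lab{D_n}{\beta}
 & \lab{I_n}{\alpha},\ \lab{D_n}{\beta}\ \mid\ \lab{\infty}{\alpha},\ \lab{I_n}{\beta}
 & \lab{0}{\alpha}\ \mid\ \lab{0}{\beta}\\
\alpha\lor\beta & \lab{D_n}{\alpha}\ \mid\ \lab{D_n}{\beta}
 & \lab{I_n}{\alpha}\ \mid\ \lab{I_n}{\beta}
 & \lab{0}{\alpha},\ \lab{0}{\beta}\\
\alpha\to\beta & \lab{0}{\alpha}\ \mid\ \lab{D_n}{\beta}
 & \lab{I_n}{\alpha},\ \lab{\infty}{\beta}\ \mid\ \lab{I_n}{\beta}
 & \lab{D_n}{\alpha},\ \lab{0}{\beta}
\end{array}
\]
The rules are Definition~\ref{def-RM} read backwards: for non-atomic $\chi$,
\begin{equation}
x\in E_\nu(\chi) \quad\mbox{iff}\quad
\nu \mbox{ agrees with one of the branches of the rule for } \lab{x}{\chi}. \tag{E}
\end{equation}
A branch of a tableau is {\em closed} if it contains one of the following:
\begin{enumerate}
\item[(i)] a formula with two different labels;
\item[(ii)] $\lab{1}{\alpha}$ and $\lab{i}{\alpha\land\neg\alpha}$, with $i\in I_n$;
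\item[(iii)] $\lab{k}{\alpha}$, with $2\leq k\leq n$, and either
$\lab{\infty}{\alpha\land\neg\alpha}$ or $\lab{x}{\alpha^1}$ with $x\neq k-1$.
\end{enumerate}
It is {\em complete} if, with each non-atomic labelled formula, it contains one of
the branches of the corresponding rule. A tableau is {\em completed} if each branch
is closed or complete. As the rules pass to subformulas, any tableau can be
completed in finitely many steps.

\begin{theorem}[Soundness and completeness of $\bbT_n$]\label{thm-tab}
Let $\mathcal{T}$ be a completed tableau starting from $\lab{0}{\varphi}$. Then
$\vdash_{C_n}\varphi$ iff all the branches of $\mathcal{T}$ are closed.
\end{theorem}

\begin{proof}
If $\nvdash\varphi$, Theorem~\ref{thm-main} gives $\nu\in\matF_{C_n}$ with
$\nu(\varphi)=0$. By (E), $\nu$ agrees with some branch of $\mathcal{T}$, and by
(R1) and (R2) this branch is not closed.

Conversely, let $\theta$ be a branch which is not closed, and so is complete. By
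recursion on length, let $\nu(\chi)$ be the label of $\chi$ in $\theta$ if there is
one, and the least value in $A_\nu(\chi)$ otherwise. We claim that
$\nu(\chi)\in A_\nu(\chi)$ for labelled $\chi$ too. Outside the exceptional cases
this follows from (E). In the exceptional cases $\alpha$ is labelled as well,
because every branch of every rule labels an immediate subformula. Its label is in
$I_n$, so $\lab{0}{\alpha\land\neg\alpha}$ is not in $\theta$: it would lead to
$\lab{0}{\alpha}$ or to $\lab{\infty}{\alpha}$. The remaining labels outside
$A_\nu(\chi)$ are excluded by (ii) and (iii). Hence $\nu\in\matF_{C_n}$ by
Lemma~\ref{lem-rows}, and $\nu(\varphi)=0$, so $\nvdash\varphi$.
\end{proof}

\begin{remark}
Finite sets of premises are handled by the deduction theorem. For $n=1$, the system
of~\cite{CT20} closes a branch as soon as it contains
$\lab{1}{\alpha\land\neg\alpha}$. The proof covers this variant, since the
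condition includes (ii) and no $\nu\in\matF_{C_1}$ has
$\nu(\alpha\land\neg\alpha)=1$.
\end{remark}

\section{The case of \mbccl\ and \cila}\label{sec-lfi}

Two logics with a primitive unary connective $\cons$ are also characterized
in~\cite[Section~4]{CT20}, and they too can be treated without bivaluations. The
logic \mbccl\ is given by Modus Ponens, {\bf Ax1}--{\bf Ax9},
$\alpha\lor(\alpha\to\beta)$ and
\[
({\bf bc1})\ \ \cons\alpha\to(\alpha\to(\neg\alpha\to\beta)),\qquad
({\bf cl})\ \ \alpha^1\to\cons\alpha.
\]
The logic \cila\ adds {\bf Ax10} and
\[
({\bf ci})\ \ \neg\cons\alpha\to(\alpha\land\neg\alpha),\qquad
({\bf ca}_\#)\ \ (\cons\alpha\land\cons\beta)\to\cons(\alpha\#\beta).
\]
Both RNmatrices have values in $B_1$, designated set $D_1$, and restriction (R1).
For \mbccl, the binary connectives are subject only to (a), and
$\tilde{\neg}\,\infty=\tilde{\cons}\,1=\{0\}$, all other entries of
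$\tilde{\neg}$ and $\tilde{\cons}$ being $D_1$. For \cila, one expands
$\RM_{C_1}$ by $\tilde{\cons}\,1=\{0\}$ and
$\tilde{\cons}\,0=\tilde{\cons}\,\infty=\{\infty\}$.

\begin{prop}
The logics \mbccl\ and \cila\ are sound and complete with respect to these
RNmatrices, and are decided by their row-branching truth-tables.
\end{prop}

\begin{proof}
Under a valuation, $\cons\alpha$ is undesignated iff $\nu(\alpha)=1$, iff $\alpha$
and $\neg\alpha$ are both designated; and in this case (R1) gives
$\nu(\alpha^1)=0$. This validates {\bf bc1} and {\bf cl}. For \cila,
$\nu(\alpha)\neq 1$ gives $\nu(\neg\cons\alpha)=0$, which validates {\bf ci}, and
(b) validates ${\bf ca}_\#$. The other axioms and Modus Ponens are as before.

For completeness, take $\Delta$ maximal as in Lemma~\ref{lem-max}. It satisfies
$(\land)$, $(\lor)$ and, now by $\alpha\lor(\alpha\to\beta)$, also $(\to)$;
moreover $\alpha\notin\Delta$ implies $\neg\alpha\in\Delta$. If $\alpha$ is
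contradictory, {\bf bc1} and {\bf cl} keep $\cons\alpha$ and $\alpha^1$ out of
$\Delta$. If it is not, then $\alpha^1\in\Delta$, and so $\cons\alpha\in\Delta$.
Let $\nu(\alpha)$ be $0$ if $\alpha\notin\Delta$, $1$ if $\alpha$ is contradictory,
and $\infty$ otherwise. These facts say that $\nu$ is a valuation for \mbccl\
satisfying (R1). In \cila, {\bf Ax10} gives $\nu(\neg\alpha)=\infty$ when
$\nu(\alpha)=0$, {\bf ci} gives $\nu(\cons\alpha)=\infty$ when
$\nu(\alpha)\neq 1$, and ${\bf ca}_\#$ gives~(b).

The proofs of Lemma~\ref{lem-rows} and Theorem~\ref{thm-tables} apply unchanged,
with only the first exceptional case present.
\end{proof}

\section{Final remarks}\label{sec-final}

Formula $(\dagger)$ describes every element $\nu$ of $\matF_{C_n}$, and not only
the canonical ones. Indeed, if $\Delta$ is the set of formulas designated by $\nu$,
then $(\dagger)$ follows from (R) when $\nu(\alpha)\in I_n$, from
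Lemma~\ref{lem-iter} when $\nu(\alpha)=\infty$, and trivially when
$\nu(\alpha)=0$. The value of a formula is therefore always the first level at
which its iterates fail, and $n$ is the bound that $({\bf bc}_n)$ imposes on this
level for contradictory formulas.

The simplification concerns the proofs only. The truth-tables and tableaux are
those of~\cite{CT20}, and we claim no gain in their efficiency; for that question
see~\cite{LOP26}.

\end{document}
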